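\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cf}{\mathcal F}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HCF}{\operatorname{HC}_{\cf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bs}{\boldsymbol}

\title{Weakly mixing weights for frequently hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

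\begin{document}

\begin{abstract}
We show that frequent hypercyclicity is stable under a large class of weakly mixing weights.
Our main theorem says that a hypercyclic operator on a Banach space is reiteratively hypercyclic if and only if it is disjoint from every narrow minimal system.
Narrow systems are defined by a finiteness condition on self-joinings.
They include minimal distal systems, horocycle maps and their smooth time changes, typical interval exchanges of higher genus, and the Chacon subshift.
Consequently, unimodular weights read along these systems leave the frequently, upper-frequently and reiteratively hypercyclic vectors of every Banach space operator unchanged.
For horocycle and Chacon weights, the frequent and upper-frequent cases hold on all complex F-spaces.
In contrast, each nonconstant unimodular weight from a weakly mixing minimal system destroys some hypercyclic vector, and there is a uniformly recurrent weight which destroys a frequently hypercyclic vector.
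\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X\neq\{0\}$ is a complex F-space and $T$ is a continuous linear operator on $X$.
We write $N_T(x,U)=\{n\in\N_0\colon T^nx\in U\}$, and use the same notation for other maps.
Given a Furstenberg family $\cf$ and a complex sequence $\bs\lambda=(\lambda_n)_n$, let $\HCF^{\bs\lambda}(T)$ consist of the vectors $x$ such that
\[
\{n\in\N_0\colon \lambda_nT^nx\in U\}\in\cf\quad\text{for every nonempty open }U\subset X.
\]
We omit $\bs\lambda$ if all weights equal $1$, and we omit $\cf$ if it is the family of infinite sets.
Thus $\HC(T)$ is the set of hypercyclic vectors.
Positive lower density, upper density and upper Banach density define the families $\cf_{\mathrm{pld}}\subset\cf_{\mathrm{pud}}\subset\cf_{\mathrm{pubd}}$.
The corresponding vectors, and the operators which have them, are called \emph{frequently}, \emph{upper-frequently} and \emph{reiteratively hypercyclic}.

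Le\'on-Saavedra and M\"uller \cite{LM04} proved that the weights $e^{in\theta}$ do not change $\HC(T)$.
Bayart and Costakis \cite{BC14} obtained this for polynomial phases, also for frequently hypercyclic vectors, and asked which unimodular sequences preserve hypercyclicity.
Li, Ruan and Yang posed the problem for an arbitrary family \cite[Question 1.3]{LRY26} and gave a dynamical criterion.
Let $\Omega_{\bs\lambda}$ be the $\omega$-limit set of a bounded sequence $\bs\lambda$ under the backward shift $B$ on $\C^{\N_0}$.
The CuSP property, which all the above families have, is recalled in Section 2.

\begin{theorem}[{\cite[Theorems 1, 2 and 4.3]{LRY26}}]\label{thm:LRY}
Let $\bs\lambda$ be bounded and let $\cf$ have the CuSP property.
\begin{enumerate}
\item If the nonzero values of $\bs\lambda$ are bounded away from zero, then $\HCF^{\bs\lambda}(T)\subset\HCF(T)$.
\item Suppose that $\bs0\notin\Omega_{\bs\lambda}$. If $\Omega_{\bs\lambda}$ is distal, or if $\Omega_{\bs\lambda}$ is minimal and $T$ is chaotic, then $\HCF(T)\subset\HCF^{\bs\lambda}(T)$.
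\end{enumerate}
\end{theorem}

For general operators, the weights in all these results come from distal systems.
The proofs in \cite{BC14,LRY26} start from Shkarin's theorem on group rotations \cite{S08}, and they treat ordinary and frequent hypercyclicity alike.
The weakly mixing Chacon weight is handled in \cite[Example 4.4]{LRY26} only when $T$ has dense periodic vectors.
This leaves the following question.

\begin{question}\label{question}
Can a weakly mixing weight preserve the frequently hypercyclic vectors of every operator?
Does the class of admissible weights depend on the family?
\end{question}

We answer both parts affirmatively.
The \emph{width} of a weakly mixing measure-preserving system is the supremum of the integers $k\geq0$ for which it has an ergodic self-joining $(y_0,y_1,\dotsc,y_k)$ such that
\begin{equation}\label{eq:width}
y_1,\dotsc,y_k\text{ are jointly independent, and none of them is independent of }y_0.
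\end{equation}
We call a minimal compact system \emph{narrow} if it is a distal extension of a system whose ergodic measures are all weakly mixing, with uniformly bounded width.
A sequence is \emph{narrow} if it has the form $(f(S^ny))_n$, where $(Y,S)$ is narrow, $y\in Y$ and $f\in C(Y)$.
The one-point system has width $0$, so minimal distal systems are narrow.
Our main result determines the Banach space operators for which all nonzero narrow weights are admissible.

\begin{maintheorem}\label{thm:A}
For a hypercyclic operator $T$ on a complex Banach space, the following conditions are equivalent.
\begin{enumerate}
\item $T$ is reiteratively hypercyclic;
\item $T$ is disjoint from every narrow system;
\item $\HC(T)\subset\HC^{\bs\lambda}(T)$ for every narrow sequence $\bs\lambda\neq\bs0$.
\end{enumerate}
When they hold, $\HCF(T)\subset\HCF^{\bs\lambda}(T)$ for every family $\cf$ with the CuSP property and every bounded $\bs\lambda$ such that $\Omega_{\bs\lambda}$ consists of nonzero narrow sequences.
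\end{maintheorem}

Polynomial orbit growth and a polynomial rate of weak mixing force finite width (Proposition \ref{prop:polynomial}).
Theorem \ref{thm:A} therefore carries the rotation theorem from distal to parabolic dynamics.

\begin{corollary}\label{cor:examples}
Let $(Y,S)$ be one of the following systems, or a minimal distal extension of one of them:
\begin{enumerate}
\item the time-one map of the horocycle flow of a compact hyperbolic surface, or of a smooth time change of this flow;
\item the natural coding of almost any interval exchange whose permutation is irreducible and not of rotation class;
\item a strictly ergodic system whose measure is weakly mixing and simple, such as the Chacon subshift.
\end{enumerate}
Let $f\in C(Y)$ have no zeros, let $y\in Y$ and put $\lambda_n=f(S^ny)$.
Then $\HCF(T)=\HCF^{\bs\lambda}(T)$ for every operator $T$ on a complex Banach space and for $\cf=\cf_{\mathrm{pld}},\cf_{\mathrm{pud}},\cf_{\mathrm{pubd}}$.
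\end{corollary}

The proof of Theorem \ref{thm:A} rests on convexity.
An average of $N$ vectors is close to a target $u$ as soon as all but $d$ of them are close to $u$, the others are bounded, and $N$ is large.
We take these vectors to be conditionally independent pieces of one orbit.
A system of width $d$ is independent of some $N-d$ of the pieces, and so it cannot avoid the times at which the average is close to $u$.

The closest earlier idea comes from ergodic theory.
Lema\'nczyk, Parreau and Roy \cite{LPR11}, extending a theorem of Thouvenot on Gaussian systems, showed that systems with the joining primeness property are disjoint from infinitely divisible systems.
Finite width is a relaxation of their property, modelled on the notion of weight in stability theory.
Here $T$ is not assumed to have any invariant measure, and convexity takes the place of infinite divisibility.

The argument uses the norm.
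For two basic examples, a different argument works on all F-spaces, which is the setting of \cite[Question 1.3]{LRY26}.

\begin{maintheorem}\label{thm:B}
Let $(Y,S)$ be the Chacon subshift or the time-one map of the horocycle flow of a compact hyperbolic surface.
Every upper-frequently hypercyclic operator on a complex F-space is disjoint from $(Y,S)$.
If $f\in C(Y)$, $\bs\lambda=(f(S^ny))_n\neq\bs0$ and the nonzero values of $\bs\lambda$ are bounded away from zero, then
\[
\HCF(T)=\HCF^{\bs\lambda}(T)
\]
for every operator $T$ on a complex F-space and every family $\cf\subset\cf_{\mathrm{pud}}$ with the CuSP property.
\end{maintheorem}

Our last theorem shows that these results fail for ordinary hypercyclicity, and that narrowness cannot be weakened to minimality.

\begin{maintheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $(Y,S)$ be minimal and topologically weakly mixing, and let $f\in C(Y)$. Suppose that $\bs\lambda=(f(S^ny))_n$ is nonconstant and that its nonzero values are bounded away from zero. Then $\HC(T)\not\subset\HC^{\bs\lambda}(T)$ for some weighted shift $T$ on $\ell^2$.
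\item There are a weighted shift $T$ on $c_0$, a frequently hypercyclic vector $x$ of $T$ and a uniformly recurrent sequence $\bs\lambda\in\{0,1\}^{\N_0}\setminus\{\bs0\}$ such that $x\notin\HC^{\bs\lambda}(T)$.
\end{enumerate}
\end{maintheorem}

Theorems \ref{thm:B} and \ref{thm:C}(1) settle Question \ref{question}.
By Theorem \ref{thm:C}(2), chaos cannot be replaced by frequent hypercyclicity in Theorem \ref{thm:LRY}.
We do not characterize all weights which preserve frequent hypercyclicity, and we do not know whether Theorem \ref{thm:A} holds on every F-space.

Section 2 contains the tools on disjointness and width.
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections 3, 4 and 5.
In Section 6 we bound the width of concrete systems and deduce Corollary \ref{cor:examples}.

\section{Disjointness and the width of a weakly mixing system}
In this section, we reduce the weight problem to a covering property and prove the lemma on joinings which drives the main argument.

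\subsection{Disjointness and weights}
By a \emph{family} we mean a nonempty collection of nonempty subsets of $\N_0$ which is closed under taking supersets.
It has the \emph{CuSP property} \cite{BGLP22} if $A_1\cup\dotsb\cup A_q\in\cf$ implies $\bigcup_j(r_j+A_j)\in\cf$ for all $r_1,\dotsc,r_q\in\N_0$.

A \emph{compact system} $(Y,S)$ is a homeomorphism $S$ of a compact metric space $(Y,\rho)$.
A factor map $\pi\colon Y\to Y'$ is a \emph{distal extension} if $\inf_{n\geq0}\rho(S^ny_1,S^ny_2)>0$ whenever $y_1\neq y_2$ and $\pi y_1=\pi y_2$.
A hypercyclic operator $T$ is \emph{disjoint} from a minimal system $(Y,S)$ if every point of $\HC(T)\times Y$ has a dense orbit in $X\times Y$.
This agrees with the definition by joinings \cite[Proposition 2.5]{LRY26}.

For a topologically weakly mixing map, every finite intersection of sets of the form $\{n\colon U\cap T^{-n}U'\neq\emptyset\}$, with $U,U'$ nonempty and open, is thick \cite{F67}.
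Reiteratively hypercyclic operators are weakly mixing \cite{BMPP16,GP10}.

The first lemma is the argument of \cite[Theorem 2]{LRY26}.

\begin{lemma}\label{lem:weights}
Let $\cf$ have the CuSP property and let $\bs\lambda$ be bounded.
Suppose that each $\bs\xi\in\Omega_{\bs\lambda}$ has the form $(f(S^ny))_n$, where $(Y,S)$ is a minimal system disjoint from $T$ and $0\neq f\in C(Y)$.
Then $\HCF(T)\subset\HCF^{\bs\lambda}(T)$.
The hypothesis holds, in particular, if $\bs\lambda$ itself has this form.
\end{lemma}
\begin{proof}
Let $x\in\HCF(T)$ and let $U$ be nonempty and open.
For $\bs\xi=(f(S^ny))_n$ as above, the open set $\{(v,y')\colon f(y')v\in U\}$ is nonempty, so $\xi_rT^rx\in U$ for some $r$.
By compactness of $\Omega_{\bs\lambda}$, there are $r_1,\dotsc,r_q$, an open neighborhood $W$ of $x$ and $n_0$ such that each $n>n_0$ satisfies $\lambda_{n+r_j}T^{r_j}W\subset U$ for some $j=j(n)$.
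Delete the points $x,\dotsc,T^{n_0}x$ from $W$, and partition $N_T(x,W)\in\cf$ into the level sets $A_j$ of $j(\cdot)$.
Then $\lambda_mT^mx\in U$ for all $m\in\bigcup_j(r_j+A_j)$, and this set belongs to $\cf$.
Finally, if $\bs\lambda=(f(S^ny))_n$, then every element of $\Omega_{\bs\lambda}$ equals $(f(S^ny'))_n$ for some $y'\in Y$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $T$ be hypercyclic and let $(Y,S)$ be minimal.
Suppose that, for all nonempty open $U\subset X$ and $V\subset Y$, there is $v\in X$ such that
\begin{equation}\label{eq:cover}
N_T(v,U)\cap N_S(y,V)\neq\emptyset\quad\text{for every }y\in Y.
\end{equation}
Then $T$ is disjoint from $(Y,S)$.
\end{lemma}
\begin{proof}
There is a finite set $F\subset N_T(v,U)$ with $\bigcup_{n\in F}S^{-n}V=Y$.
Given $x\in\HC(T)$ and $y\in Y$, choose $m$ with $T^mx\in\bigcap_{n\in F}T^{-n}U$, and then $n\in F$ with $S^{m+n}y\in V$.
The orbit of $(x,y)$ enters $U\times V$ at time $m+n$.
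\end{proof}

The next lemma is a standard enveloping semigroup argument.

\begin{lemma}\label{lem:distal}
Let $\pi\colon Y\to Y'$ be a distal extension of minimal systems.
If a weakly mixing operator $T$ is disjoint from $Y'$, then it is disjoint from $Y$.
\end{lemma}
\begin{proof}
Since thick sets meet syndetic sets, $T\times S$ is transitive.
Let $(x^*,y^*)$ have a dense orbit and put $\Phi=\pi^{-1}(\pi y^*)$.
Let $\mathcal E$ be the set of maps $p\colon\Phi\to\Phi$ such that $(x^*,p)$ lies in the closure of $\{(T^nx^*,S^n|_\Phi)\colon n\in\N_0\}$ in $X\times Y^\Phi$.
Then $\mathcal E$ is a compact right topological semigroup.
Its elements are injective by distality, so its only idempotent is the identity.
For each $p\in\mathcal E$, the compact semigroup $\mathcal Ep$ contains an idempotent, and hence $p$ has a left inverse in $\mathcal E$.

Let $x\in\HC(T)$ and $y\in Y$.
By disjointness from $Y'$, the orbit closure of $(x,y)$ contains a point $(x^*,y_1)$ with $y_1\in\Phi$.
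Since $(x^*,y^*)$ has a dense orbit, $y_1=py^*$ for some $p\in\mathcal E$.
Applying a left inverse of $p$, we see that the orbit closure of $(x^*,y_1)$ contains $(x^*,y^*)$.
Thus $(x,y)$ has a dense orbit.
\end{proof}

\subsection{Width}
Measure-preserving systems are invertible and act on standard probability spaces.
We use two consequences of the Furstenberg--Zimmer structure theorem; see \cite[Chapters 9 and 10]{G03}.
Let $\mu=\int\mu_z\,dm(z)$ be the disintegration of an ergodic measure over its maximal distal factor $(Z,m)$.
\begin{enumerate}
\item[(FZ1)] For every $N$, the self-joining $\mu_N=\int\mu_z^{\otimes N}\,dm(z)$ is ergodic.
\item[(FZ2)] The only joining of $(Z,m)$ with a weakly mixing system is the product.
\end{enumerate}

Passing to a factor does not increase the width.
Indeed, if an ergodic self-joining of the factor satisfies \eqref{eq:width}, then so does almost every ergodic component of its relatively independent extension.
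The Chacon subshift is strictly ergodic, and its measure is weakly mixing with minimal self-joinings \cite{JRS80}.
It has width $1$, because in an ergodic self-joining two dependent coordinates differ by a power of the shift.

Although width is defined by self-joinings, it controls joinings with arbitrary systems.

\begin{lemma}\label{lem:exchange}
Let $(Y,\nu,S)$ be weakly mixing of width at most $d$.
Let $(\Xi,P,R)$ be an ergodic system with a factor map $y\colon\Xi\to Y$ and invariant $\sigma$-algebras $\mathcal Z,\mathcal X_1,\dotsc,\mathcal X_N$.
Assume that $y$ is independent of $\mathcal Z$, and that $\mathcal X_1,\dotsc,\mathcal X_N$ are conditionally independent over $\mathcal Z$.
Then $y$ is independent of $\mathcal Z\vee\bigvee_{i\in I}\mathcal X_i$ for some $I\subset\{1,\dotsc,N\}$ with $|I|\geq N-d$.
\end{lemma}
\begin{proof}
Choose a maximal set $I$ such that $y$ is independent of $\mathcal B=\mathcal Z\vee\bigvee_{i\in I}\mathcal X_i$, and let $D$ be its complement.
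For $i\in D$, let $\kappa_i(\xi)$ be the conditional law of $y$ given $\mathcal B_i=\mathcal B\vee\mathcal X_i$.
Then $\kappa_i(R\xi)=S_*\kappa_i(\xi)$ almost everywhere, so
\[
Q=\int\delta_\xi\otimes\bigotimes_{i\in D}\kappa_i(\xi)\,dP(\xi)
\]
is an invariant measure on $\Xi\times Y^D$.
Denote the new coordinates by $y_i$, $i\in D$.
The $\mathcal B_i$ are conditionally independent over $\mathcal B$.
Hence, for bounded Borel functions $g_i$,
\[
\E_Q\prod_{i\in D}g_i(y_i)
=\E_P\prod_{i\in D}\E(g_i(y)\mid\mathcal B_i)
=\E_P\prod_{i\in D}\E(g_i(y)\mid\mathcal B)
=\prod_{i\in D}\int g_i\,d\nu.
\]
Thus $(y_i)_{i\in D}$ has law $\nu^{\otimes D}$.

By maximality of $I$, for each $i\in D$ there is a bounded real function $f_i$ with $\int f_i\,d\nu=0$ and
\[
\E_Q\bigl(f_i(y)f_i(y_i)\bigr)=\|\E(f_i(y)\mid\mathcal B_i)\|_2^2>0.
\]
Let $G_i\subset Y^2$ be the invariant set on which the ergodic averages of $f_i\otimes f_i$ have a positive limit.
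By Birkhoff's theorem, $c_i=Q((y,y_i)\in G_i)>0$.
The function
\[
\xi\mapsto\kappa_i(\xi)\bigl(\{y'\colon(y(\xi),y')\in G_i\}\bigr)
\]
is $R$-invariant, so it equals $c_i$ almost everywhere.
Therefore the event that $(y,y_i)\in G_i$ for all $i\in D$ has probability $\prod_ic_i>0$.

Consider the ergodic components of the law of $(y,(y_i)_{i\in D})$.
Since $\nu$ and $\nu^{\otimes D}$ are ergodic, almost every component has these two marginals.
Some such component gives full measure to the above event.
Under it, $f_i(y)f_i(y_i)$ has positive integral for every $i\in D$, so it satisfies \eqref{eq:width}.
Hence $|D|\leq d$.
\end{proof}

\section{From reiterative hypercyclicity to disjointness, and back}
This section is devoted to Theorem \ref{thm:A}.
We first establish the covering property \eqref{eq:cover}.

\begin{proposition}\label{prop:core}
Let $(Y,S)$ be a minimal system whose ergodic measures are weakly mixing of width at most $d$, and let $V\subset Y$ be nonempty and open.
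Let $T$ be an operator on a Banach space, and let $U$ be the open ball with center $u$ and radius $r$.
Suppose that $\{n\colon\|T^nx-u\|\leq r/2\}$ has positive upper Banach density.
Then \eqref{eq:cover} holds for some $v$ in the convex hull of the orbit of $x$.
\end{proposition}
\begin{proof}
Suppose not.
For each $v$ in the convex hull, choose $y(v)\in Y$ such that $S^ny(v)\notin V$ whenever $T^nv\in U$.
By minimality, $Y=\bigcup_{0\leq j<L}S^{-j}V$ for some $L$.
Every invariant measure therefore gives $V$ mass at least $1/L$.

\medskip
\noindent\textbf{Step 1: a stationary process of distances.}
Put $\varphi(n)=\|T^nx-u\|$.
Let $K\subset[0,\infty]^{\Z}$ be the set of all coordinatewise limits of sequences $(\varphi(m_k+j))_j$ with $m_k\to\infty$.
It is compact and shift-invariant.
Put $A=\{a\in K\colon a_0\leq r/2\}$.
Take a limit of empirical measures along intervals which realize the upper Banach density, and then an ergodic component.
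This gives an ergodic measure $\mu$ on $K$ with $\mu(A)>0$.

Since $\varphi(n+1)\leq\|T\|\varphi(n)+\|Tu-u\|$, every $a\in K$ with $a_0<\infty$ has $a_1<\infty$.
By ergodicity, $a_0<\infty$ almost surely.
Disintegrate $\mu$ over its maximal distal factor $(Z,m)$.
For $M$ large enough, the set
\[
E=\bigl\{z\in Z\colon\mu_z(A)>0,\ d\cdot\mu_z(a_0>M)<1/L\bigr\}
\]
has positive measure.
Fix such an $M$ and an integer $N>2dM/r$.

\medskip
\noindent\textbf{Step 2: a joining with $N$ copies of the process.}
Let $J$ be the set of points $(a^1,\dotsc,a^N,y)\in K^N\times Y$ such that, for every $j\in\Z$,
\begin{equation}\label{eq:J}
\frac1N\sum_{i=1}^Na^i_j<r\quad\Longrightarrow\quad S^jy\notin V.
\end{equation}
This set is closed and invariant.
We claim that it projects onto $K^N$.
Given $a^1,\dotsc,a^N\in K$, choose $m_k^i\geq k$ with $\varphi(m^i_k+j)\to a^i_j$ for all $i$ and $j$, and put
\[
v_k=\frac1N\sum_{i=1}^NT^{m^i_k-k}x.
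\]
For $j\geq-k$ we have $\|T^{k+j}v_k-u\|\leq\frac1N\sum_i\varphi(m^i_k+j)$.
If the inequality in \eqref{eq:J} holds, then $S^{k+j}y(v_k)\notin V$ for all large $k$.
Hence every limit point $y$ of $(S^ky(v_k))_k$ satisfies \eqref{eq:J}, which proves the claim.

By (FZ1), $\mu_N$ is ergodic.
It therefore lifts to an ergodic measure $P$ on $J$.
Under $P$, the coordinates $a^i$ have a common image $z\in Z$, and given $z$ they are independent with law $\mu_z$.
The law $\nu$ of $y$ is ergodic, and hence weakly mixing of width at most $d$.
By (FZ2), $y$ is independent of $z$.

\medskip
\noindent\textbf{Step 3: discarding $d$ copies.}
By Lemma \ref{lem:exchange}, $y$ is independent of $(z,(a^i)_{i\in I})$ for some $I$ with $|I|\geq N-d$.
The event
\[
H=\{z\in E\text{ and }a^i\in A\text{ for all }i\in I\}
\]
has probability $\int_E\mu_z(A)^{|I|}\,dm(z)>0$, and
\[
P(y\in V\mid H)=\nu(V)\geq1/L.
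\]
On the other hand, conditional independence over $z$ and the definition of $E$ give
\[
P(a_0^i>M\text{ for some }i\notin I\mid H)<1/L.
\]
So there is a point of $J$ with $y\in V$, with $a^i_0\leq r/2$ for $i\in I$, and with $a^i_0\leq M$ for $i\notin I$.
At this point
\[
\frac1N\sum_{i=1}^Na^i_0\leq\frac r2+\frac{dM}N<r,
\]
which contradicts \eqref{eq:J}.
\end{proof}

For the converse we need narrow weights with prescribed zeros.
Huang, Park and Ye \cite{HPY07} constructed minimal sequences of zero entropy which vanish on a given set of zero upper Banach density.
We also have to control the invariant measure.

\begin{lemma}\label{lem:zeros}
If $A\subset\N_0$ has zero upper Banach density, then some narrow sequence $\bs\xi\in\{0,1\}^{\N_0}\setminus\{\bs0\}$ vanishes on $A$.
\end{lemma}
\begin{proof}
We may assume that $0\notin A$, by replacing $A$ with $A+1$ and deleting the first term of the resulting sequence.
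Let $(Y,S)$ be the Chacon subshift, let $\nu$ be its invariant measure, and fix $y\in Y$.
Start with $\bs\xi^0=(1,0,0,\dotsc)$ and $\ell_0=1$.

Given $\bs\xi^k$ and $\ell_k$, let $w_k$ be the prefix of $\bs\xi^k$ of length $\ell_k$.
Choose a clopen neighborhood $M_k$ of $y$ whose return times are at least $2^{k+1}\ell_k$.
For $k\geq1$ we also require $M_k\subset M_{k-1}\cap S^{-t_{k-1}}M_{k-1}$, where $t_{k-1}$ comes from the previous step.
The set
\[
G_k=\{n\in N_S(y,M_k)\colon[n,n+\ell_k)\cap A=\emptyset\}
\]
is syndetic, since it is obtained from a syndetic set by removing a set of zero upper Banach density.
Define $\bs\xi^{k+1}$ by overwriting $\bs\xi^k$ with $w_k$ on $[n,n+\ell_k)$ for every $n\in G_k$.
Choose a large $t_k\in G_k\setminus\{0\}$, as specified below, and put $\ell_{k+1}=t_k+\ell_k$.

The word $w_{k+1}$ begins and ends with $w_k$.
Hence the $\bs\xi^k$ converge to a sequence $\bs\xi\neq\bs0$ which has every $w_k$ as a prefix and vanishes on $A$.
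If $n\in G_{k+1}$, then $n,n+t_k\in G_k$.
Thus, in passing from $\bs\xi^{k+1}$ to $\bs\xi^{k+2}$, we replace blocks which begin and end with $w_k$ by a block of $\bs\xi^{k+1}$ with the same property.
This creates no new word of length at most $\ell_k$.
Nor does it increase the largest gap between occurrences of $w_j$, for any $j\leq k$.
It follows that $\bs\xi$ is uniformly recurrent.

Put $\psi_0=0$.
Let $\psi_{k+1}\colon Y\to\{0,1\}$ equal the $j$th letter of $w_k$ on $S^jM_k$ for $0\leq j<\ell_k$, and equal $\psi_k$ elsewhere.
These functions are continuous and converge in $L^1(\nu)$ to some $\psi$.
Moreover, $\xi^{k+1}_n=\psi_{k+1}(S^ny)$ outside a set of zero upper Banach density.
By unique ergodicity, words occur in $\bs\xi^{k+1}$ with uniform frequencies, given by the law of the process $(\psi_{k+1}\circ S^n)_n$.
Every block of $\bs\xi$ of length $\ell_{k+1}$ occurs in $\bs\xi^{k+2}$, and so it is a concatenation of at most two blocks of $\bs\xi^{k+1}$.
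Choose $t_k$ so large that, in each such concatenation, the frequencies of the words of length at most $k$ are within $2^{-k}$ of these values.

The two-sided subshift with the language of $\bs\xi$ is then minimal and uniquely ergodic, and its measure is the law of $(\psi\circ S^n)_{n\in\Z}$.
This is a factor of $(Y,\nu,S)$, so it is weakly mixing of width at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1)$\Rightarrow$(2).
Apply Proposition \ref{prop:core} to a reiteratively hypercyclic vector.
By Lemma \ref{lem:cover}, $T$ is disjoint from every minimal system whose ergodic measures are weakly mixing of bounded width.
Since $T$ is weakly mixing, Lemma \ref{lem:distal} extends this to all narrow systems.

(2)$\Rightarrow$(3) and the final assertion follow from Lemma \ref{lem:weights}.

(3)$\Rightarrow$(1).
Suppose that $x\in\HC(T)$ and that $N_T(x,U)$ has zero upper Banach density for some nonempty open $U$.
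We may assume that $0\notin U$.
Let $\bs\xi$ be given by Lemma \ref{lem:zeros} for $A=N_T(x,U)$.
Then $\xi_nT^nx\notin U$ for all $n$, contrary to (3).
\end{proof}

\section{From Banach spaces to F-spaces}
In this section, we replace the averages of Section 3 by a curve of vectors which share a return set of positive upper density.
We need a theorem of Ernst, Esser and Menet \cite{EEM21}.
They state it for Banach spaces, so we recall their argument.

\begin{lemma}\label{lem:EEM}
If an operator $T$ on an F-space is upper-frequently hypercyclic, then so is $T^{\oplus L}$ for every $L\in\N$.
\end{lemma}
\begin{proof}
It suffices to treat $L=2$.
Let $x$ be upper-frequently hypercyclic and let $O_1,O_2$ be nonempty open sets.
Choose $n$ with $O=O_1\cap T^{-n}O_2\neq\emptyset$, and let $\delta$ be the upper density of $A=N_T(x,O)$.
By Khintchine's recurrence theorem, $A\cap(A-k)$ has upper density at least $\delta^2/2$ for a syndetic set of $k$.
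For these $k$ and all $m$, the pair $(T^mx,T^{m+k+n}x)$ visits $O_1\times O_2$ with upper density at least $\delta^2/2$.
Such pairs are dense, because $T$ is weakly mixing.
The pairs with this density bound thus form a dense $G_\delta$ set.
Intersect these sets as $O_1$ and $O_2$ run through a countable base.
\end{proof}

For a compact system, put $\rho_\infty(y,y')=\sup_{n\geq0}\rho(S^ny,S^ny')$.

\begin{proposition}\label{prop:Fspace}
Let $(Y,S)$ be minimal with an invariant probability measure $\nu$.
Suppose that, for all but countably many $y\in Y$, the set
\[
C(y)=\{y'\in Y\colon(y,y')\text{ is not generic for }\nu\otimes\nu\}
\]
is $\rho_\infty$-separable.
Then $(Y,S)$ is disjoint from every upper-frequently hypercyclic operator on an F-space.
\end{proposition}
\begin{proof}
Suppose that, for some $U$ and $V$, no vector satisfies \eqref{eq:cover}.
Choose a nonempty open set $V'$ and $\varepsilon>0$ such that $V$ contains the $\varepsilon$-neighborhood of $V'$.
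Choose $L$ with $Y=\bigcup_{0\leq j<L}S^{-j}V'$.
Take a nonempty open set $U'$ and a balanced open neighborhood $W$ of $0$ such that $U'+W+\dotsb+W\subset U$, with $L-1$ copies of $W$.

Let $(x_0,\dotsc,x_{L-1})$ be upper-frequently hypercyclic for $T^{\oplus L}$.
The set $A$ of its visits to $U'\times W^{L-1}$ has upper density $\delta>0$.
For $t\in[0,1]$, put
\[
v_t=x_0+tx_1+\dotsb+t^{L-1}x_{L-1},
\]
and choose $y_t\in Y$ with $N_T(v_t,U)\cap N_S(y_t,V)=\emptyset$.
Since $A\subset N_T(v_t,U)$, we have $S^ny_t\notin V$ for all $n\in A$ and all $t$.

We claim that no $L$ distinct parameters $t_0,\dotsc,t_{L-1}$ satisfy $\rho_\infty(y_{t_j},y_{t_0})<\varepsilon$ for all $j$.
Indeed, the Vandermonde matrix is invertible, so $(v_{t_0},\dotsc,v_{t_{L-1}})$ is hypercyclic for $T^{\oplus L}$.
There is then $n$ with $T^{n+j}v_{t_j}\in U$ for all $j<L$.
This gives $S^{n+j}y_{t_j}\notin V$, and hence $S^{n+j}y_{t_0}\notin V'$, for all $j<L$.
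That is impossible by the choice of $L$.

By the claim, a $\rho_\infty$-separable set contains $y_t$ for only countably many $t$.
We can therefore choose $s_1,s_2,\dotsc$ recursively so that $(y_{s_i},y_{s_j})$ is generic for $\nu\otimes\nu$ whenever $i<j$.
Let $g\geq0$ be continuous and supported in $V$, with $\int g\,d\nu=1$.
Since $g(S^ny_{s_i})=0$ for $n\in A$, for every $k$ we obtain
\[
\delta\leq\lim_{N\to\infty}\frac1N\sum_{n<N}\biggl(\frac1k\sum_{i=1}^kg(S^ny_{s_i})-1\biggr)^2=\frac1k\int(g-1)^2\,d\nu.
\]
This fails for large $k$.
Lemma \ref{lem:cover} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For the Chacon subshift, del Junco and Keane \cite{JK85} proved that, outside a countable set, any two points on different orbits form a generic pair for $\nu\otimes\nu$.
So $C(y)$ is countable for all but countably many $y$.

Let $(h_s)$ be the horocycle flow on $\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$, and let $\nu$ be the Haar measure.
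By Ratner's equidistribution theorem \cite{R91} and her classification of joinings \cite{R83}, the pair $(\Gamma g,\Gamma g')$ is generic for $\nu\otimes\nu$ under the diagonal flow, unless $\Gamma g'$ lies on the horocycle through $\Gamma cg$ for some $c$ in the commensurator of $\Gamma$.
A generic pair for the flow is generic for its time-one map, because that map is ergodic for $\nu\otimes\nu$.
The commensurator is countable, so $C(y)$ lies in countably many horocycles.
Each of them is $\rho_\infty$-separable, since $h_s$ commutes with $S$ and tends uniformly to the identity as $s\to0$.

In both cases Proposition \ref{prop:Fspace} gives disjointness.
The equality follows from Lemma \ref{lem:weights} and Theorem \ref{thm:LRY}(1).
\end{proof}

\section{Weights which destroy hypercyclicity}
In this section, we construct the two shifts of Theorem \ref{thm:C}.
For $\Lambda\subset\N_0$ with $0\in\Lambda$, put $w_n=2^{-\dist(n,\Lambda)}$.
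Let $\ell^2_\Lambda$ and $c_{0,\Lambda}$ consist of the sequences $x$ for which $(w_nx_n)_n$ lies in $\ell^2$ and $c_0$, respectively, with the induced norms.
On these spaces $\|B\|\leq2$, and $B$ is isometrically conjugate to a weighted shift on $\ell^2$ or $c_0$.
Let $\tau$ be the forward shift and let $e_0=(1,0,0,\dotsc)$.
Fix vectors $v_k$ supported in $[0,k]$, $k\geq1$, among which every finitely supported vector with coordinates in $\mathbb Q+i\mathbb Q$ occurs infinitely often.

The first construction is a linear version of the spacing shifts of Lau and Zame \cite{LZ73}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Put $b=\|f\|_\infty$, and let $a>0$ be a lower bound for the nonzero values of $|\lambda_n|$.
Choose nonempty open sets $O_1,O_2\subset Y$ such that $f(O_1)$ and $f(O_2)$ are at distance $\eta>0$.
Put $\varepsilon=\min\{a/(2b),\eta/(4b)\}$.
For each $t\in\C$, there is $i(t)\in\{1,2\}$ such that
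\begin{equation}\label{eq:it}
|tf-1|\geq\varepsilon\quad\text{on }O_{i(t)}.
\end{equation}
Otherwise we would have both $|t|>1/(2b)$ and $|t|\eta<2\varepsilon$.

Call a finite set $F\subset\N_0$ \emph{free} if $\bigcap_{j\in F}S^{-j}O_{c(j)}\neq\emptyset$ for every $c\colon F\to\{1,2\}$.
Call it a \emph{$P$-set} if all its positive differences lie in $P$.
Starting with $P_0=\emptyset$, we construct sets $P_k=P_{k-1}\cup[n_k-R_k,n_k+R_k]$ such that every $P_k$-set is free.

At step $k$, put $D=\max(P_{k-1}\cup\{0\})$ and choose $R_k>D+k$ with $2^{D+k-R_k}\|v_k\|_{\ell^1}\leq2^{-k}$.
Let $F_k$ be the set of $j$ such that $|v_k(j)|>1/(2b)$, while $|v_k(j')|\leq1/(2b)$ whenever $j'>j$ and $j'-j\notin P_{k-1}$.
It is a $P_{k-1}$-set, and hence free.
Consider two conditions on $n$:
\begin{enumerate}
\item[(a)] $S^{n+j}y\in O_{i(v_k(j))}$ for all $j\in F_k$;
\item[(b)] $F\cup(m+F')$ is free whenever $F,F'\subset[0,D]$ are $P_{k-1}$-sets and $|m-n|\leq R_k$.
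\end{enumerate}
By minimality, (a) holds on a syndetic set.
By weak mixing, (b) holds on a thick set.
Choose $n_k>4R_k$ satisfying both.
A $P_k$-set with minimum $0$ is either a $P_{k-1}$-set or a set of the form in (b).
Since translates of free sets are free, this completes the step.

Let $\Lambda=\N_0\setminus\bigcup_kP_k$ and $x=\sum_k\tau^{n_k}v_k$.
By the choice of $R_k$, the vector $B^n\tau^{n_k}v_k$ has norm at most $2^{-k}$ in $\ell^2_\Lambda$ for $n\in\{0,n_1,\dotsc,n_{k-1}\}$.
Hence $x\in\ell^2_\Lambda$ and $\|B^{n_k}x-v_k\|\leq2^{-k}$, so $x$ is hypercyclic.

Suppose that $\|\lambda_nB^nx-e_0\|<\varepsilon$.
Then $|\lambda_nx_n-1|<\varepsilon$, so $|x_n|>1/(2b)$ and $|\lambda_n|\geq a$.
Also $|x_{n+m}|<\varepsilon/a\leq1/(2b)$ for all $m\in\Lambda\setminus\{0\}$.
Write $n=n_k+j$ with $0\leq j\leq k$.
Since $[0,k]\setminus P_{k-1}\subset\Lambda$, we get $j\in F_k$.
By (a), $S^ny\in O_{i(x_n)}$, which contradicts \eqref{eq:it}.
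\end{proof}

Call $R\subset\N$ \emph{chromatically recurrent} if the graph on $\Z$ with edges $\{n,n+r\}$, $r\in R$, has infinite chromatic number.
If a finite union of sets has this property, then so does one of the sets.
K\v r\'i\v z \cite{K87} constructed a chromatically recurrent set which misses $C-C$ for some $C\subset\N_0$ of positive upper density.
We combine his example with the geometrically spaced intervals used by Bayart and Ruzsa \cite{BR15}.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $R_0$ and $C$ be as in the example of K\v r\'i\v z.
Replace $1_C$ by a typical point of an ergodic measure on its orbit closure which charges the symbol $1$.
Then $C$ has positive density, and its intersection with every residue class has a density.
After partitioning $R_0$ according to $\lfloor\log_2r\rfloor$ modulo $5$, we may assume that $R_0$ misses all intervals $[b_p,16b_p)$, where $b_p=32^pb_0$ and $b_0\in\N$.
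Each $R_0\cap k!\N$ is chromatically recurrent, so it has a finite subset whose graph needs more than $k$ colors.
Let $R$ be the union of these finite sets, and put $\Lambda=R\cup\{0\}$.
Then $R$ is chromatically recurrent, and each positive integer divides all but finitely many elements of $R$.

Choose increasing integers $L_k>k$ with $2^{j-L_k}\|v_j\|_\infty\leq2^{-k}$ for all $j\leq k$.
Let $m_k$ be a positive multiple of $L_k$ which exceeds by at least $L_k$ every element of $R\setminus L_k\N$.
Let $C_k$ be the intersection of $C$ with a residue class modulo $m_k$, chosen to have positive density.
Take pairwise disjoint infinite arithmetic progressions $Q_k$ such that $b_p\geq L_k$ for $p\in Q_k$.
The sets
\[
A_k=C_k\cap\bigcup_{p\in Q_k}[4b_p,5b_p]
\]
are pairwise disjoint and have positive lower density.
If $n\in A_l$, $n'\in A_k$ and $n<n'$, then
\begin{equation}\label{eq:sep}
\dist(n'-n,\Lambda)\geq\max\{L_k,L_l\}.
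\end{equation}
To see this, let $n'\in[4b_p,5b_p]$.
If $n$ lies in an earlier interval, then $n'-n\in[3b_p,5b_p]$ is at distance at least $2b_p$ from $\Lambda$.
Otherwise $k=l$, and $n'-n$ is a positive multiple of $m_k$ outside $R$, so \eqref{eq:sep} follows from the choice of $m_k$.

Put $x=\sum_k\sum_{n\in A_k}\tau^nv_k$.
The terms have disjoint supports, and those with $n\in[4b_p,5b_p]$ have norm at most $2^{-b_p}$.
So $x\in c_{0,\Lambda}$.
By \eqref{eq:sep}, $\|B^nx-v_l\|\leq2^{-l}$ for all $n\in A_l$, and hence $x$ is frequently hypercyclic.

Let $U$ be the open ball with center $e_0$ and radius $1/2$, and put $A=N_B(x,U)$.
If $n<n'$ belong to $A$, then $|x_{n'}|>1/2>w_{n'-n}|x_{n'}|$, so $n'-n\notin R$.
If finitely many translates of $A$ covered arbitrarily long intervals, then the graph of $R$ would have finite chromatic number.
Thus $A$ is not piecewise syndetic.
By a theorem of Huang and Ye \cite[Theorem 2.4]{HY05}, the complement of such a set contains $N_S(y,V)$ for some minimal system $(Y,S)$, point $y$ and nonempty open set $V$.
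Shrink $V$ to a ball whose boundary misses the orbit of $y$.
Then $\lambda_n=1_V(S^ny)$ defines a nonzero uniformly recurrent sequence, and $\lambda_nB^nx\notin U$ for all $n$.
\end{proof}

\section{Applications}
To apply Theorem \ref{thm:A} we need bounds on the width.
The following one requires no classification of joinings.
It is a counting argument of the kind used for slow entropy \cite{KT97}.

\begin{proposition}\label{prop:polynomial}
Let $\nu$ be an invariant probability measure of a compact system $(Y,S)$, and let $\alpha,\beta>0$.
Assume the following.
\begin{enumerate}
\item For every $\varepsilon>0$, the space $Y$ can be covered by $O(n^\beta)$ balls of radius $\varepsilon$ for the metric $\max_{0\leq j<n}\rho(S^jy,S^jy')$.
\item For $h$ in a dense set of real functions of mean zero in $L^2(\nu)$,
\[
\frac1n\sum_{j=0}^{n-1}|\langle h\circ S^j,h\rangle|=O(n^{-\alpha}).
\]
\end{enumerate}
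Then $(Y,\nu,S)$ is weakly mixing of width at most $\beta/\alpha$.
\end{proposition}
\begin{proof}
Weak mixing follows from (2).
Let $(y_0,\dotsc,y_k)$ be an ergodic self-joining satisfying \eqref{eq:width}.
There are $\delta>0$, continuous functions $g_i\colon Y\to[-1,1]$ and functions $h_i$ as in (2) such that $\E(g_i(y_0)h_i(y_i))>2\delta$ for $1\leq i\leq k$.
Choose $\varepsilon$ so that $\rho(y,y')\leq\varepsilon$ implies $|g_i(y)-g_i(y')|\leq\delta/(1+\|h_i\|_1)$ for all $i$.
Let $\Sigma_n$ be the set of centers of a cover as in (1).
Apply the ergodic theorem to $g_i(y_0)h_i(y_i)$ and $|h_i(y_i)|$, and replace $y_0$ by a nearby center.
We find that, with probability tending to $1$, some $c\in\Sigma_n$ satisfies
\begin{equation}\label{eq:corr}
\frac1n\sum_{j=0}^{n-1}g_i(S^jc)h_i(S^jy_i)>\delta\quad(1\leq i\leq k).
\end{equation}
For fixed $c$, the $k$ averages in \eqref{eq:corr} are independent.
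The second moment of the $i$th one is at most $\frac2n\sum_{j<n}|\langle h_i\circ S^j,h_i\rangle|$.
By Chebyshev's inequality, \eqref{eq:corr} has probability $O(n^{-\alpha k})$, uniformly in $c$.
Summing over $\Sigma_n$ gives $1-o(1)=O(n^{\beta-\alpha k})$, so $k\leq\beta/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
By Theorems \ref{thm:A} and \ref{thm:LRY}(1), it suffices to show that the systems in (1)--(3) are strictly ergodic, with a weakly mixing measure of finite width.

(1) The horocycle flow is uniquely ergodic \cite{F73}, and hence so are its smooth time changes.
Correlations of smooth functions decay polynomially for all these flows \cite{R87,FU12}.
In particular their time-one maps are ergodic, and therefore strictly ergodic.
The derivative of $S^n$ grows polynomially, which gives condition (1) of Proposition \ref{prop:polynomial}.

(2) For almost all lengths, the coding is a minimal subshift of linear word complexity \cite{K75}.
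It is uniquely ergodic \cite{M82,V82} and measurably isomorphic to the interval exchange.
Avila, Forni and Safaee \cite{AFS23} proved that, for some $\gamma>0$ and almost all lengths, $\frac1n\sum_{j<n}|\langle h\circ S^j,h\rangle|^2=O(n^{-\gamma})$ for every Lipschitz function $h$ of mean zero on the interval.
So Proposition \ref{prop:polynomial} applies with $\beta=1$ and $\alpha=\gamma/2$.

(3) A weakly mixing simple system has the joining primeness property \cite{LPR11}.
This means that, in an ergodic joining with a product of two weakly mixing systems, one of the two is independent of the remaining coordinates.
Hence \eqref{eq:width} cannot hold with $k\geq2$.
\end{proof}

\begin{example}
Let $\Theta$ be a typical interval exchange as in Corollary \ref{cor:examples}(2), and let $t\in[0,1)$.
Put $\lambda_n=-1$ if $\Theta^nt$ lies in the first exchanged interval, and $\lambda_n=1$ otherwise.
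These signs leave the frequently hypercyclic vectors of every Banach space operator unchanged.
By Theorem \ref{thm:C}(1), they destroy a hypercyclic vector of some weighted shift on $\ell^2$.
\end{example}

\begin{example}
Let $S$ be a horocycle map as in Corollary \ref{cor:examples}(1), let $g$ be a continuous real function and let $P$ be a real polynomial.
The sequence
\[
\lambda_n=\exp\Bigl(2\pi i\Bigl(P(n)+\sum_{j<n}g(S^jy)\Bigr)\Bigr)
\]
is read along an orbit of an iterated circle extension of $S$.
The closure of this orbit is a minimal distal extension of $S$, so $\bs\lambda$ is narrow.
Thus $\HCF(T)=\HCF^{\bs\lambda}(T)$ for the three density families and every operator on a complex Banach space.
For $g=0$ and $\cf=\cf_{\mathrm{pld}}$, this is the Banach space case of \cite[Theorem 1.2]{BC14}.
\end{example}

\end{document}
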